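\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}

\begin{document}
\title{Locally convex curves in the sphere \\ and their shadows in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed curves of positive geodesic curvature in $\Ss^2$ with a given
initial frame form a space with three components,
$\cL_{-1,c}$, $\cL_{+1}$ and $\cL_{-1,n}$.
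Saldanha proved that these are simply connected, computed $\pi_2$ and $H^2$,
and later found their homotopy types.
We give a short proof of these results by erasing one coordinate of the curve.
The plane curves so obtained lie in a space weakly equivalent to $\Omega SO(3)$,
and the part of that space which they miss amounts to
one cell in each odd dimension.
\end{abstract}

\section{Introduction}

{\renewcommand{\thefootnote}{}\footnotetext{{\em Mathematics Subject
Classification}. Primary 53C42, 57N65; Secondary 34B05.
{\em Keywords and phrases.} Locally convex curves, loop spaces,
linear differential inequalities.}}

Call $\gamma:[0,1]\to\Ss^2$ {\sl locally convex} when
$\det(\gamma,\gamma',\gamma'')>0$ everywhere, so that the curve always turns left.
Write $\cL_I$ for the space of such curves which leave $e_1$ with velocity $e_2$
and return to $e_1$ with the same velocity.
We use the $C^2$ topology; the other usual choices give the same
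weak homotopy type (\cite{S3}, Section 2).
By a theorem of Little \cite{Little}, $\cL_I$ has three components,
denoted by $\cL_{-1,c}$, $\cL_{+1}$ and $\cL_{-1,n}$.
The first consists of the simple curves,
and these never cross their tangent great circles.

The Frenet frame of $\gamma\in\cL_I$ lifts to a path in $\Ss^3$ from $1$ to $\pm1$,
and this sign separates $\cL_{+1}$ from
$\cL_{-1}=\cL_{-1,c}\sqcup\cL_{-1,n}$.
Either space of paths is a copy of $\Omega\Ss^3$, so a generator of
$H^2(\Omega\Ss^3;\ZZ)=\ZZ$ pulls back to a class $\xx\in H^2(\cL_{\pm1};\ZZ)$.
In \cite{S1}, Saldanha defines a second class $\ff_2\in H^2(\cL_{+1};\ZZ)$,
the intersection number with the set of flowers with three petals,
and an explicit map $\bfg_{+,2}:\Ss^2\to\cL_{+1}$.
Let $\tilde\bfg_2=\nu_2\ast\bfg_{+,2}$ be the map obtained from it
by putting a doubly traversed circle in front of each curve,
and let $\bfg_2=\bfg_{+,2}-\tilde\bfg_2$.
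Section 5 of \cite{S1} gives
\begin{equation}\label{eq:pairing}
\xx(\tilde\bfg_2)=\ff_2(\bfg_2)=1,\qquad \xx(\bfg_2)=\ff_2(\tilde\bfg_2)=0.
\end{equation}
Our purpose is a simple proof of the main theorem of \cite{S2}.

\begin{theo}[Saldanha]\label{theo:main}
Every component of $\cL_I$ has trivial fundamental group.
The groups $\pi_2(\cL_{-1,n})$ and $H^2(\cL_{-1,n};\ZZ)$ are infinite cyclic,
the latter with generator $\xx$.
The groups $\pi_2(\cL_{+1})$ and $H^2(\cL_{+1};\ZZ)$ are isomorphic to $\ZZ^2$,
with bases $\bfg_2,\tilde\bfg_2$ and $\xx,\ff_2$, respectively.
\end{theo}

The symbol $\tilde\bfg_2$ is not defined in \cite{S2}, where $\bfg_2$
sometimes stands for $\bfg_{+,2}$. The ambiguity is harmless: by the theorem,
any two of $\bfg_{+,2}$, $\bfg_2$, $\tilde\bfg_2$ form a basis.

The proof in \cite{S2} looks for loops in two-parameter families of curves,
through a case analysis of their self-intersections.
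Saldanha later determined the whole homotopy type \cite{S3}.
He removes the multiconvex curves and shows, by means of Bruhat cells,
grafting and a study of good and bad steps,
that what remains is equivalent to the loop space.
Goulart and Saldanha \cite{GS} obtain this last result, and simple connectivity,
in spheres of all dimensions from a CW complex dual to
a stratification by itineraries.

We enlarge the space instead, and need none of these tools.
The {\sl shadow} of $\gamma=(x,y,z)$ is the plane curve $c=x+iz$.
It belongs to a space $\cP$ of curves for which $c,c',c''$ span the plane.
Local convexity is a linear inequality in $y$,
so $\cL_I$ is equivalent to the set of shadows.
The only curves in $\cP$ which are not shadows are those
whose argument swings back and forth between exactly $0$ and $\pi$,
and they contribute one cell in each odd dimension.
Finally, a curve in $\cP$ turns about the origin in opposite senses at its two ends.
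Rotating its middle part therefore creates loops,
and this gives $\cP$ the weak homotopy type of $\Omega SO(3)$.
Theorem \ref{theo:main} follows, and so do the homotopy types
found in \cite{S3} (Theorem \ref{theo:wedge} below).

Several ingredients have precedents.
Spreading loops along a curve (Lemma \ref{lemma:loops}) is the method of
\cite{Little,S1,S3}.
Creating loops by rotating part of a curve is a planar version of Little's move,
of the operation $\Delta^\sharp$ of \cite{S2} and of grafting \cite{S3}.
Linearity in one coordinate is used in \cite{S2}, Lemma 5.1,
for curves which wind monotonically about an axis.
The convexity argument in Lemma \ref{lemma:sweep} is in the spirit of
Fenchel's work on tangent indicatrices \cite{Fenchel}.
Oscillations of amplitude exactly $\pi$ also appear
in the work of Saldanha and Z\"uhlke on flat surfaces \cite{SZ}.
Apart from textbook topology, the proof quotes only Little's description of
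$\cL_{-1,c}$ and the values (\ref{eq:pairing}),
and it uses them only to identify components and generators.

Section 2 sets up notation and proves three standard facts.
Section 3 determines which plane curves are shadows,
and Section 4 describes a neighborhood of the others.
The space $\cP$ is identified in Section 5.
The theorems are deduced in Section 6, and Section 7 comments on the method.

\section{Preliminary results}

Throughout, $K$ is a compact space and $G=GL^+(3,\RR)$.
For a $C^2$ curve in $\RR^3$, let $W_\gamma$ be the matrix with columns
$\gamma,\gamma',\gamma''$.
An {\sl arc} of duration $T\ge0$ is a $C^2$ map $\gamma:[0,T]\to\RR^3$
with $W_\gamma(0)=I$ and $W_\gamma(t)\in G$ for all $t$.
Its {\sl monodromy} is $W_\gamma(T)$.
Write $W\gamma$ for the path $t\mapsto W_\gamma(Tt)$, $t\in[0,1]$,
and topologize arcs by $T$ and the uniform topology on $W\gamma$.
The product $\gamma\ast\beta$ is $\gamma$ followed by $W_\gamma(T)\beta$.
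It is continuous and associative, and the arc of duration $0$ is its unit.

Let $E$ be the Banach space of real $C^2$ functions on $[0,1]$
with zero $2$-jets at both ends.
Subtracting from $t\mapsto\gamma(Tt)$ the polynomial of degree at most $5$
with the same $2$-jets at the ends leaves an element of $E^3$.
Monodromy, duration and this remainder identify the arcs with $T>0$
with an open subset of
\begin{equation}\label{eq:chart}
G\times(0,\infty)\times E^3.
\end{equation}

Let $\cL$ be the space of arcs with $T>0$ and monodromy $I$,
so that $W:\cL\to\Omega G$.
An example is the circle $\nu(t)=(1,\sin t,1-\cos t)$, $t\in[0,2\pi]$.
To compare $\cL$ with $\cL_I$, let $\cU$ be the convex group of upper triangular
matrices with positive diagonal, and let $\cB$ be the space of $C^2$ curves
$\gamma:[0,1]\to\RR^3$ with $\det W_\gamma>0$ and $W_\gamma(0),W_\gamma(1)\in\cU$.

\begin{lemma}\label{lemma:model}
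The inclusion $\cL_I\subset\cB$ and the map $\cL\to\cB$ which rescales time
are weak homotopy equivalences.
\end{lemma}

\begin{proof}
We claim that $\partial:\cB\to\cU^2$, $\gamma\mapsto(W_\gamma(0),W_\gamma(1))$,
is a Serre fibration.
Given a compact family of curves, write a homotopy of their end values as
$(U_0W_\gamma(0),U_1W_\gamma(1))$, where $U_0,U_1\in\cU$ start at $I$.
For small $\delta$, take a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ near $0$
and to $0$ on $[\delta,1]$, with $|t\chi'|,|t^2\chi''|\le\delta$
(a slowly varying function of $\log t$).
We lift the homotopy to $M\gamma$, where
\[ M(t)=I+\chi(t)(U_0-I)+\chi(1-t)(U_1-I)\in\cU. \]
Near $t=0$, the $(i,j)$ entries of $W_\gamma$ and of $MW_\gamma$ are $O(t^{i-j})$,
while those of $W_{M\gamma}-MW_\gamma=(0,\,M'\gamma,\,2M'\gamma'+M''\gamma)$
are $O(\delta t^{i-j})$. The other end is similar. Hence
$\det W_{M\gamma}=\det M\det W_\gamma+O(\delta)$ uniformly,
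which is positive for small $\delta$. This proves the claim.

Thus $\partial^{-1}(C)\subset\cB$ is a weak equivalence for every contractible
$C\subset\cU^2$.
The pairs $(D,D)$ with $D=\operatorname{diag}(1,T,T^2)$, $T>0$, give $\cL$.
The pairs of matrices whose first two columns are $e_1,e_2$ give a space which
deformation retracts onto $\cL_I$ through $\gamma/|\gamma|^s$, $s\in[0,1]$.
\end{proof}

From now on we work in $\cL$ and keep the same names for its components.
Gram--Schmidt, a homotopy equivalence $G\to SO(3)$, takes $W_\gamma$
to the Frenet frame of $\gamma/|\gamma|$.
In particular the $k$-fold product $\nu^k$ lies in $\cL_{(-1)^k}$.

\begin{lemma}\label{lemma:loops}
{\rm(a)} Every map $K\to\Omega G$ is homotopic to $Wf$ for some $f:K\to\cL$.

{\rm(b)} Let $\alpha\in\cL$ and $f_0,f_1:K\to\cL$. If $Wf_0\simeq Wf_1$,
then $\alpha^n\ast f_0\simeq\alpha^n\ast f_1$ in $\cL$ for all large $n$.
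\end{lemma}

\begin{proof}
Fix $\alpha\in\cL$. In the coordinates (\ref{eq:chart}) it has a neighborhood
$O\times C$ consisting of arcs, with $O\subset G$ and $C$ convex.
For $g\in O$, let $\alpha_g$ have monodromy $g$ and
the same remaining coordinates as $\alpha$.
For $F$ in a compact subset of $\Omega G$ and large $n$, put
\[ \Phi_nF=\alpha_{g_1}\ast\cdots\ast\alpha_{g_n}\in\cL,\qquad
g_j=F\big(\tfrac{j-1}{n}\big)^{-1}F\big(\tfrac jn\big). \]

(a) The distance from $W\Phi_nF$ to the pointwise product $F\cdot W(\alpha^n)$
tends uniformly to $0$, and this product stays in a fixed compact subset of $G$.
For large $n$ the two are therefore joined by a segment in $\Omega G$.
For even $n$ the loop $W(\alpha^n)$ is null-homotopic, since $\pi_1(G)=\ZZ/2$.

(b) Sliding the times at which copies of $\alpha$ are inserted in a curve
is a homotopy in $\cL$. It takes $\alpha^n\ast\gamma$ to
$(\alpha\ast\gamma_1)\ast\cdots\ast(\alpha\ast\gamma_n)$,
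where $\gamma=\gamma_1\ast\cdots\ast\gamma_n$ is cut into arcs of equal duration.
For $\gamma$ in a compact family and large $n$,
every $\alpha\ast\gamma_j$ lies in $O\times C$.
Move it along a segment to the arc $\alpha_g$ with the same monodromy.
This shows that $\alpha^n\ast f_i\simeq\Phi_nWf_i$.
Now apply $\Phi_n$ to a homotopy from $Wf_0$ to $Wf_1$.
\end{proof}

\begin{lemma}\label{lemma:convex}
Let $\mu$ be a continuous map from a subset of a Banach space onto a metric space $B$,
with convex fibers and with a continuous section near each point of $B$.
Then $\mu^{-1}(B')\to B'$ is a homotopy equivalence for every $B'\subset B$.
\end{lemma}

\begin{proof}
A partition of unity gives a global section.
Contract each fiber to it along segments.
\end{proof}

\section{Shadows and the set $\cZ$}

Let $\cP$ be the space of $C^2$ curves $c:[0,T]\to\CC$, $T>0$, such that
$c,c',c''$ span $\CC$ over $\RR$ at all times and $(c,c',c'')=(1,0,i)$ at both ends.
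As in (\ref{eq:chart}), it is an open subset of $(0,\infty)\times E^2$.
The shadow map is
\[ p:\cL\to\cP,\qquad p(x,y,z)=x+iz. \]

Fix $c=x+iz\in\cP$. Let $[\cdot,\cdot]$ be the determinant in $\CC=\RR^2$,
and put $w=[c,c']$ and $q=[c',c'']$.
Then $w'=[c,c'']$, and $w/|c|^2$ is the derivative of the argument of $c$.
For $\gamma=(x,y,z)$ we have $\det W_\gamma=Ly$, where
\[ Ly=-wy''+w'y'-qy. \]
Thus $p^{-1}(c)$ is the convex set of functions $y$ with $Ly>0$
and $(y,y',y'')=(0,1,0)$ at both ends. Note that $Lc=0$.

Suppose $w(a)=0$. If $c(a)\ne0$, the spanning condition gives $w'(a)\ne0$.
If $c(a)=0$, it gives $q(a)\ne0$, and then $w(t)\sim q(a)(t-a)^2/2$.
So $w$ has finitely many zeros $0=t_0<\cdots<t_n=T$.
We call the intervals $[t_{j-1},t_j]$ {\sl sweeps};
the {\sl sign} of a sweep is that of $w$ in its interior.
Since $w'(0)=w'(T)=1$, the first sweep is positive and the last is negative.
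A sweep is a {\sl half turn} if $c$ has no zero on it and
the argument of $c$ changes by exactly $\pm\pi$.
Let $\cZ\subset\cP$ be the set of curves all of whose sweeps are half turns.

\begin{lemma}\label{lemma:sweep}
Let $[a,b]$ be a sweep of sign $\sigma$, and let $y$ be a $C^2$ function with
$Ly>0$ at $a$ and at $b$.
If the sweep is not a half turn, then $y$ can be changed on a compact subset
of $(a,b)$ so that $Ly>0$ on $[a,b]$.
For a half turn, this is possible if and only if $\eta=y/|c|$ satisfies
\begin{equation}\label{eq:condition}
\sigma\,(\eta(a)+\eta(b))<0.
\end{equation}
\end{lemma}

\begin{proof}
If $\ell$ is a real linear form on $\CC$ and $m=\ell\circ c$, then $Lm=0$, whence
\[ \left(\frac{ym'-y'm}{w}\right)'=\frac{m\,Ly}{w^2}. \]
On a half turn, let $\phi\in[0,\pi]$ be the angle swept since time $a$
and take $m=|c|\sin\phi$. As $w=\sigma|c|^2\phi'$, the expression in parentheses is
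$\sigma(\eta\cos\phi-\eta'\sin\phi/\phi')$.
The zeros of $\phi'$ at $a$ and $b$ are simple, so $\sin\phi/\phi'\to0$ there, and
\begin{equation}\label{eq:integral}
\int_a^b\frac{m\,Ly}{w^2}=-\sigma\,(\eta(a)+\eta(b)).
\end{equation}
This shows that (\ref{eq:condition}) is necessary.

Now consider any sweep. Let $\Gamma$ be the set of continuous functions $g$
with compact support in $(a,b)$ such that $Ly+g>0$ on $[a,b]$.
It is convex and nonempty.
Suppose some $g\in\Gamma$ satisfies $\int_a^b gc/w^2=0$, and set
\[ R(t)=\int_a^t\frac{gc}{w^2},\qquad h=[c,R]. \]
Then $h$ has compact support in $(a,b)$, $h'=[c',R]$ and $h''=[c'',R]-g/w$.
Hence $Lh=g$, and $y+h$ is the required function.

Otherwise the integrals $\int gc/w^2$, $g\in\Gamma$, form a convex subset of the plane
which misses $0$. So there is a form $\ell\ne0$ such that $m=\ell\circ c$ satisfies
$\int gm/w^2\ge0$ for all $g\in\Gamma$.
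Since arbitrary nonnegative bumps may be added to $g$, we have $m\ge0$ on $[a,b]$.
Fix $g\in\Gamma$ and continuous functions $0\le\chi_j<1$ with compact support
which increase to $1$ on $(a,b)$.
The functions $g-\chi_j(Ly+g)$ lie in $\Gamma$ and decrease to $-Ly$.
By monotone convergence, $m\,Ly/w^2$ is integrable and
\begin{equation}\label{eq:bad}
\int_a^b\frac{m\,Ly}{w^2}\le0.
\end{equation}
As $Ly>0$ at the ends, $m/w^2$ is integrable too, which forces $m(a)=m(b)=0$.
It also forces $c(a)\ne0$: the $2$-jet of $m$ never vanishes,
so $m\ge\mathrm{const}\cdot(t-a)^2$ near $a$,
whereas $c(a)=0$ would give $w^2=O((t-a)^4)$. Likewise $c(b)\ne0$.
Thus $c$ moves in the half plane $\ell\ge0$, from boundary to boundary,
avoiding $0$ and with strictly monotone argument.
The sweep is a half turn, $m$ is a positive multiple of $|c|\sin\phi$,
and (\ref{eq:condition}) fails by (\ref{eq:integral}) and (\ref{eq:bad}).
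\end{proof}

\begin{prop}\label{prop:shadow}
The image of $p$ is $\cP\smallsetminus\cZ$. This set is open,
and $p:\cL\to\cP\smallsetminus\cZ$ is a homotopy equivalence.
\end{prop}

\begin{proof}
If $c\in\cZ$, all zeros of $w$ are simple, so the signs of the sweeps alternate
and $n$ is even. The left sides of (\ref{eq:condition}) then add up to
$\eta(0)-\eta(T)=0$. They cannot all be negative, so $c$ is not a shadow.

Suppose instead that the $k$-th sweep is not a half turn.
We prescribe the $2$-jets of $y$ at the points $t_j$ so that $Ly(t_j)>0$.
At $0$ and $T$ take $(0,1,0)$. Where $c(t_j)=0$, take $y(t_j)=-q(t_j)$.
At the other points the value $y(t_j)$ is free,
since $w'(t_j)\ne0$ and $y'(t_j)$ can be chosen afterwards.
Choose the free values among $y(t_1),\ldots,y(t_{k-1})$ from left to right,
and those among $y(t_k),\ldots,y(t_{n-1})$ from right to left,
so that (\ref{eq:condition}) holds on each half turn in succession.
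Take any $y$ with these jets and correct it on every sweep by Lemma \ref{lemma:sweep}.
This shows that $c$ is a shadow.

In our coordinates $p$ is the restriction of a linear projection to an open set,
so it is open and has local sections. Lemma \ref{lemma:convex} applies.
\end{proof}

\section{Zigzags}

For $k\ge1$, let $\cN_k\subset\cP$ be the set of curves which avoid the origin,
have winding number $0$ about it and have exactly $2k$ sweeps.
We call such curves {\sl zigzags}; an example is $p(\nu^k)$.
The sets $\cN_k$ are disjoint and cover $\cZ$.
They are open because, for a zigzag, all zeros of $w$ are simple.

\begin{prop}\label{prop:cells}
The set $\cN_k$ is contractible and $\cN_k\smallsetminus\cZ\simeq\Ss^{2k-2}$.
Up to homotopy equivalence, $\cP$ is obtained from $\cP\smallsetminus\cZ$
by attaching a cell $\DD^{2k-1}$ along each of these spheres.
\end{prop}

\begin{proof}
Write $c\in\cN_k$ as $e^u$, where $(u,u',u'')=(0,0,i)$ at both ends,
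and let $\theta=\operatorname{Im}u$.
The only other condition on $u$ is that $\theta$ have exactly $2k+1$ critical points
$0=t_0<\cdots<t_{2k}=T$, all nondegenerate.
Record these points and the values $a_j=\theta(t_j)$.
This defines a continuous map $\mu$ from $\cN_k$ onto the convex set
\[ \{0<t_1<\cdots<t_{2k}\}\times\{0<a_1>a_2<\cdots<a_{2k-1}>0\}, \]
whose second factor is open in $\RR^{2k-1}$.
In terms of $u$, the fibers of $\mu$ are convex.
To get a local section through a given $u$, move the $a_j$ by adding to $\theta$
small multiples of bump functions which are constant near each critical point,
and move the $t_j$ by reparametrizations which are translations near each of them.
The set $\cZ\cap\cN_k$ is given by $(a_1,\ldots,a_{2k-1})=(\pi,0,\pi,\ldots,0,\pi)$.
The first assertion now follows from Lemma \ref{lemma:convex}.

The metric space $\cP$ is the union of the open sets $\cP\smallsetminus\cZ$ and
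$\bigsqcup_k\cN_k$. It is therefore equivalent to their homotopy pushout
over $\bigsqcup_k(\cN_k\smallsetminus\cZ)$ (\cite{Hatcher}, Section 4.G),
which gives the second assertion.
\end{proof}

\section{Twists}

Say that $\epsilon>0$ is {\sl admissible} for a plane curve if
$w>0$ on $(0,\epsilon]$ and $w<0$ on $[T-\epsilon,T)$.
Since $w'(0)=w'(T)=1$, each point of $\cP$ has a neighborhood
on which all sufficiently small $\epsilon$ are admissible.

Let $c\in\cP$, and let $\psi:[0,T]\to\CC$ be a $C^2$ function
which has zero $2$-jets at the ends and is constant on $[\epsilon,T-\epsilon]$.
If $\epsilon$ is admissible for both $c$ and $e^\psi c$, then
\[ s\mapsto e^{s\psi}c,\qquad s\in[0,1], \]
is a path in $\cP$, which we call a {\sl twist}.
Indeed, the middle part is multiplied by a nonzero constant.
On $(0,\epsilon]$ and $[T-\epsilon,T)$ the derivative of the argument
is affine in $s$, so it does not vanish.

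\begin{lemma}\label{lemma:section}
The identity of $\cP$ is homotopic to a map $S:\cP\to\cP\smallsetminus\cZ$
such that every curve $S(c)$ enters the open lower half plane.
\end{lemma}

\begin{proof}
By a partition of unity, choose an admissible $\epsilon$
depending continuously on $c$.
Fix a smooth nondecreasing $\chi$ equal to $0$ near $0$ and to $1$ on $[1/2,\infty)$.
Twist $c$ by $\psi(t)=i\pi\chi(t/\epsilon)\chi((T-t)/\epsilon)$.
On the first sweep of the resulting curve the argument grows by more than $\pi$.
\end{proof}

For $A>0$ define $\beta_A\in\cL$ by
\[ \beta_A(t)=(1+Az)\,(1-Az,\ \sin t,\ z),\qquad z=1-\cos t,\quad t\in[0,2\pi]. \]
Up to a positive factor, $\beta_A$ is the ellipse in which the plane $x+Az=1$
meets the boundary of the solid double cone $y^2+z^2<2z(x+Az)$.
Its projection along any vector of this cone therefore goes once around the origin,
with nonzero angular velocity.
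Any compact subset of $\{z\ne0\}$ lies in the cone for large $A$.

\begin{lemma}\label{lemma:twist}
Let $f:K\to\cL$. If $A$ is large enough, then
$pf\simeq p(\beta_A^{2n}\ast f)$ in $\cP$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Take $\epsilon$ admissible for all $p\gamma$, $\gamma\in f(K)$.
At the times $t=\epsilon$ and $t=T-\epsilon$ we have $w(t)\ne0$,
which says that $W_\gamma(t)^{-1}e_2$ has nonzero third coordinate.
Take $A$ so large that all these vectors lie in the cone.
The shadow of $W_\gamma(t)\beta_A$ then goes once around the origin,
and its angular velocity has throughout its initial sign, that of $w(t)$.

Let $\gamma^\sharp$ be $\gamma$ with $\beta_A^n$ inserted at both times.
Let $\gamma^\flat$ be $\gamma$ slowed down inside $(0,\epsilon)$ and $(T-\epsilon,T)$,
in the same way for all $\gamma$, so that each of these pieces lasts $\epsilon+2\pi n$.
As families in $\cL$, we have $\gamma^\flat\simeq\gamma$ by reparametrizing,
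and $\gamma^\sharp\simeq\beta_A^{2n}\ast\gamma$ by sliding the inserted arcs.
The number $\epsilon+2\pi n$ is admissible for $p\gamma^\flat$ and $p\gamma^\sharp$,
and these two curves agree on the middle piece.
Compared with $p\gamma^\flat$, the curve $p\gamma^\sharp$ makes
$n$ extra positive turns on the first piece and $n$ extra negative turns on the last.
Hence $p\gamma^\sharp=e^\psi p\gamma^\flat$, where $\psi$ equals $2\pi in$
on the middle piece, has zero $2$-jets at the ends
and depends continuously on $\gamma$. Twist by $\psi$.
\end{proof}

Let $V$ be the space of real $2\times3$ matrices of rank $2$.
Erasing the middle row defines $\rho:G\to V$,
a homotopy equivalence by Lemma \ref{lemma:convex}.
Thus $\Omega V$ has two components, each equivalent to $\Omega\Ss^3$.
Define $J:\cP\to\Omega V$ by $(Jc)(t)=(c,c',c'')(Tt)$, so that $Jp=\rho W$.

\begin{prop}\label{prop:loopspace}
The map $J$ is a weak homotopy equivalence.
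\end{prop}

\begin{proof}
We show that $J$ is bijective on homotopy classes of maps from any $K$.
Surjectivity follows from Lemma \ref{lemma:loops}(a).
By Lemma \ref{lemma:section} and Proposition \ref{prop:shadow},
any two maps $K\to\cP$ are homotopic to maps of the form $pf_0$ and $pf_1$.
If $Jpf_0\simeq Jpf_1$, then $Wf_0\simeq Wf_1$.
Taking first $A$ and then $n$ large,
Lemmas \ref{lemma:twist} and \ref{lemma:loops}(b) give
\[ pf_0\simeq p(\beta_A^{2n}\ast f_0)\simeq p(\beta_A^{2n}\ast f_1)\simeq pf_1. \]
With $K$ a point or a circle, we see that $\cP$ has two components,
both simply connected. Free and based homotopy classes of spheres
therefore agree on both sides, and the result follows.
\end{proof}

\section{Proof of the main results}

\begin{theo}[\cite{S3}]\label{theo:wedge}
The space $\cL_{-1,c}$ is weakly contractible, and up to weak homotopy equivalence
\[ \cL_{+1}\simeq\Omega\Ss^3\vee\Ss^2\vee\Ss^6\vee\Ss^{10}\vee\cdots,\qquad
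\cL_{-1,n}\simeq\Omega\Ss^3\vee\Ss^4\vee\Ss^8\vee\cdots. \]
\end{theo}

\begin{proof}
Identify $\cL$ with $\cP\smallsetminus\cZ$ by Proposition \ref{prop:shadow},
and let $\cP_{\pm1}$ be the component of $\cP$ containing $\cL_{\pm1}$.
By Proposition \ref{prop:loopspace} it is weakly equivalent to $\Omega\Ss^3$.
Since $p(\nu^k)\in\cN_k$, Proposition \ref{prop:cells} gives
\[ \cP_{+1}\simeq\cL_{+1}\cup\DD^3\cup\DD^7\cup\cdots,\qquad
\cP_{-1}\simeq\cL_{-1}\cup\DD^1\cup\DD^5\cup\cdots. \]
Cells of dimension at least $3$ affect neither $\pi_0$ nor $\pi_1$.
So $\cL_{+1}$ and $\cL_{-1}\cup\DD^1$ are connected and simply connected.
By van Kampen's theorem, $\cL_{-1}$ has exactly two components,
joined by $\DD^1$, and both are simply connected.

By Lemma \ref{lemma:section}, the homology sequence of the pair
breaks into short exact sequences, split by $S$:
\begin{equation}\label{eq:split}
0\to H_{j+1}(\cP_{\pm1},\cL_{\pm1})\to H_j(\cL_{\pm1})\to H_j(\cP_{\pm1})\to0.
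\end{equation}
For $j>0$, then, $H_j(\cL_{\pm1})$ is the direct sum of $S_\ast H_j(\cP_{\pm1})$
and the free abelian group on the attaching spheres of dimension $j$.
For the sign $-1$, all these classes come from $\cL_{-1,n}$.
Indeed, a curve with shadow $S(c)$ crosses its tangent great circle $z=0$,
and for $k>1$ the connected set $\cN_k\smallsetminus\cZ$
contains the shadow of the non-simple curve $\nu^k$.
Hence $\cL_{-1,c}$ is acyclic, while $S$ and the attaching maps define
homology equivalences from (CW models of) the two wedges
to $\cL_{+1}$ and $\cL_{-1,n}$.
All these spaces are simply connected, so Whitehead's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We have just seen that the three components are simply connected.
For each of them, therefore, $\pi_2=H_2$ and $H^2=\operatorname{Hom}(H_2,\ZZ)$.
By (\ref{eq:split}) and Proposition \ref{prop:loopspace},
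the map $Jp=\rho W$, and hence the Frenet frame, induces an isomorphism
$H_2(\cL_{-1,n})\to H_2(\Omega\Ss^3)=\ZZ$.
So $\pi_2(\cL_{-1,n})=\ZZ$, and $\xx$ generates $H^2(\cL_{-1,n};\ZZ)=\ZZ$.
Also by (\ref{eq:split}), $H_2(\cL_{+1})=\ZZ^2$.
By (\ref{eq:pairing}), the homomorphism $(\xx,\ff_2):H_2(\cL_{+1})\to\ZZ^2$
takes $\tilde\bfg_2,\bfg_2$ to the standard basis.
Being onto, it is an isomorphism,
so $\tilde\bfg_2,\bfg_2$ and $\xx,\ff_2$ are dual bases.
\end{proof}

\section{Final remarks}

The direction of projection matters. Because $e_2$ is tangent to every curve
at the base point, $w$ changes sign there, and a twist is available
at the same place on all shadows.
This replaces the search for loops in \cite{S2}.
A twist may cross $\cZ$, where it cannot be lifted to $\cL$,
and the spheres in Theorem \ref{theo:wedge} are the ones which link
the pieces of $\cZ$.
We have treated only closed curves in $\Ss^2$.
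The results of \cite{S3} on arbitrary final frames
and those of \cite{GS} on higher dimensions are not reproved here.

\end{document}
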